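# The sharp constant for convolution with surface measure on the sphere in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convolution with surface measure on the unit sphere maps $L^{(d+1)/d}(\mathbb R^d)$ to $L^{d+1}(\mathbb R^d)$. For all sufficiently large $d$ we compute the norm of this operator and show that it is not attained. The norm equals that of the Radon transform on oriented hyperplanes, which arises as a limit under a scaling that is not a symmetry. In every dimension we determine the norm within a factor $2^{1/(d+1)}$, and exactly on functions supported in a unit ball.

**Contents.** 1. Introduction and statement of results. 2. Outline of the proof. 3. Notation. 4. The Radon transform as a scaling limit. 5. Inflation and Petty's inequality. 6. Two lemmas on convex bodies. 7. Localized near extremizers. 8. Thin shells. 9. Mass at a distance. 10. Simultaneous concentration. 11. Spatial localization and nonexistence of extremizers.

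## 1. Introduction and statement of results

Once an operator is known to be bounded between two Lebesgue spaces, one can ask for its norm, whether the norm is attained, and how functions that nearly attain it behave.

For averages over curved submanifolds, the answers at end point exponents are known mainly in models with large symmetry groups. Christ proved that extremizers exist for convolution with the paraboloid [6], and then identified them [7]. Biswas [1] studied the moment curve. He showed that an end point extremizing sequence either is precompact modulo symmetries or degenerates, under a scaling that is not a symmetry, to an extremizer of a restricted X-ray transform. In the second case the two operators have the same norm.

We apply this idea to the sphere. Let $\sigma$ be surface measure on $S=S^{d-1}\subset\mathbb R^d$, $d\ge2$, and put
$$Tf(y)=\int_S f(y+u)\,d\sigma(u).$$

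**Theorem 1.1 (Littman [12], Strichartz [19]).** *$T$ maps $L^r$ to $L^s$ exactly when $(1/r,1/s)$ lies in the closed triangle with vertices $(0,0)$, $(1,1)$ and $(\frac d{d+1},\frac1{d+1})$.*

We work at the third vertex, so throughout
$$p=\frac{d+1}d,\qquad q=d+1,\qquad A=\|T\|_{L^p\to L^q}.$$

**Definition 1.2.** An *extremizer* is a function $f\neq0$ with $\|Tf\|_q=A\|f\|_p$. An *extremizing sequence* satisfies $\|f_n\|_p=1$ and $\|Tf_n\|_q\to A$.

Stovall [18] described the quasiextremal pairs at this vertex. Tautges [20] proved that extremizers exist in the interior of the triangle. To our knowledge, neither the value of $A$ nor the existence of extremizers at the vertex was known in any dimension.

The limiting operator will be the Radon transform $Rf(\theta,t)=\int_{x\cdot\theta=t}f$, for $(\theta,t)\in S\times\mathbb R$. Set
$$\gamma=\frac{|S^{d-1}|^{d+1}}{2\,|S^d|^{d-1}},$$
where $|S^k|$ is the area of the unit sphere in $\mathbb R^{k+1}$.

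**Theorem 1.3 (Christ [7], Drouot [9]).** *The norm of $R:L^p(\mathbb R^d)\to L^q(d\sigma\,dt)$ is $\gamma^{1/q}$, and $(1+|x|^2)^{-d/2}$ attains it.*

Each hyperplane is counted twice here, because a sphere has two tangent planes in each direction. Antipodal points play a similar role in sharp Fourier restriction [8, 10]. Our main theorem is the following.

**Theorem 1.4.** *There is $d_0$ such that the following hold for every $d\ge d_0$.*

1. *$A=\gamma^{1/q}$. That is, the inequality*
$$\int_{\mathbb R^d}|f*\sigma|^{d+1}\le\frac{|S^{d-1}|^{d+1}}{2\,|S^d|^{d-1}}\Big(\int_{\mathbb R^d}|f|^{\frac{d+1}d}\Big)^d\tag{1.1}$$
*holds, and its constant is optimal.*
2. *There are no extremizers.*
3. *Every nonnegative extremizing sequence has a subsequence along which, after translations, either $f_n^p\,dx$ or $(Tf_n/\|Tf_n\|_q)^q\,dx$ converges weakly to a Dirac mass.*

Part of the argument works in all dimensions.

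**Theorem 1.5.** *For every $d\ge2$ we have $\gamma\le A^q\le2\gamma$, and (1.1) holds with optimal constant for functions supported in a ball of radius $1$. For $d=2$ we have $A^3\ge\frac{27}{8e}\gamma>\gamma$.*

Thus Theorem 1.4 needs some restriction on the dimension. Our $d_0$ is effective but very large. We do not decide whether (1.1) holds for $3\le d<d_0$, or whether extremizers exist for $d<d_0$.

## 2. Outline of the proof

As in [1], we rescale a function on a small ball and a dual function on a thin neighborhood of the surface. This produces $R$ and shows that $A^q\ge\gamma$. The main work is to prove that in high dimensions every extremizing sequence degenerates.

The upper bounds come from the inflation map $(y,u_1,\dots,u_d)\mapsto(y+u_1,\dots,y+u_d)$. Maps of this kind were used, without sharp constants, by Oberlin [15], Christ [5] and Stovall [18]. We combine the map with Petty's projection inequality, in the spirit of Busemann's proof of his intersection inequality [3]. This gives (1.1) when no unit sphere meets the support of $f$ in antipodal points. It also gives a remainder term, which compares $f$ on each unit sphere with the radial function of a convex body.

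Suppose now that $(f,g)$ nearly maximizes $\langle Tf,g\rangle$, and that $f^p$ has mass $\delta$ outside the best ball of radius $0.9$. After that mass is removed, the remainder is $O(\delta)$. In Section 8 we deduce that $g$ lives on a shell of thickness proportional to $\delta$. The symmetry between the two unit spheres through $d$ points is what drives this step.

In Section 9 we show that such a $g$ generates at most $\delta/4$ of distant mass, provided that $d$ points sampled from $g^p$ rarely lie on a distant unit sphere. The Euler–Lagrange equation then forces $\delta=0$. The proviso can fail only in one intermediate regime, which we exclude in Section 10.

## 3. Notation

The letters $c,C$ denote positive constants **independent of $d$**, which may change from line to line. From Section 7 on, $d$ is assumed large. We write $B(x,r)$ for a closed ball, $\mathbb E$ for expectation, and
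$$\Phi(x,y)=\tfrac12(|x-y|^2-1).$$

Since $|Tf|\le T|f|$, we take $f,g\ge0$. When $\|f\|_p=\|g\|_p=1$ we put $F=f^p$ and $G=g^p$. We identify densities with measures, so that $G(E)=\int_EG$.

A *center* of $(x_1,\dots,x_d)\in(\mathbb R^d)^d$ is a point at distance $1$ from every $x_i$. Almost every tuple has either no center or exactly two. We let $\Pi_G(\Omega)$ be the probability that $d$ independent points with law $G$ have a center in $\Omega$.

Finally, put $\psi(t)=1+dt-qt^{1/p}$ for $t\ge0$. Then
$$\psi(t)\ge(1-\sqrt t)^2,\qquad \psi(t)\ge\tfrac14\,t\log M\quad\text{if } t\ge M \text{ and } 4\le\log M\le d.\tag{3.1}$$
The first bound is the AM–GM inequality $(d-1)t+2\sqrt t\ge qt^{1/p}$. The second follows from $\psi(t)\ge t\,(q(1-t^{-1/q})-1)$.

## 4. The Radon transform as a scaling limit

**Lemma 4.1.** *$A^q\ge\gamma$, even if $T$ is restricted to functions supported in a fixed ball.*

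*Proof.* Let $f\ge0$ be continuous with compact support, and put $f_r(x)=r^{-d/p}f(x/r)$. Then $r^{1/q}Tf_r((1+rt)\theta)$ is the integral of $f$ over the sphere of radius $1/r$ centered at $(1/r+t)\theta$. It tends to $Rf(\theta,t)$ as $r\to0$. Polar coordinates and Fatou's lemma give
$$\liminf_{r\to0}\|Tf_r\|_q\ge\|Rf\|_q,\qquad \|f_r\|_p=\|f\|_p .$$

Let $f$ increase to $(1+|x|^2)^{-d/2}$. For this function $\int f^p=\frac12|S^d|$ and $Rf=\frac12|S^{d-1}|(1+t^2)^{-1/2}$. Since $\int(1+t^2)^{-q/2}dt=|S^d|/|S^{d-1}|$, we get $\|Rf\|_q^q=\gamma\|f\|_p^q$. ∎

## 5. Inflation and Petty's inequality

The inflation map has Jacobian $|\det(u_1,\dots,u_d)|$. Hence, for $\Psi\ge0$,
$$\int_{\mathbb R^d}\int_{(S)^d}\Psi(y,y+u_1,\dots,y+u_d)\,|\det(u_i)|\prod d\sigma(u_i)\,dy=\int\sum_{\text{centers }y}\Psi(y,x_1,\dots,x_d)\prod dx_i.\tag{5.1}$$

For a nonzero integrable $H\ge0$ on $S$ define
$$Z(u)=\int|\det(u,u_2,\dots,u_d)|\prod_{i=2}^dH(u_i)\,d\sigma(u_i),\qquad I(H)=\int_S HZ\,d\sigma .$$
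The function $Z$ is a norm on $\mathbb R^d$.

The mean length of a standard Gaussian vector in $\mathbb R^k$ is $m_k=\sqrt{2\pi}\,|S^{k-1}|/|S^k|$. A Gaussian $d\times d$ determinant has mean absolute value $m_1\cdots m_d$. Polar coordinates therefore give $I(1)=2|S^d|^{d-1}$.

Part (a) below is a form of Busemann's random simplex inequality [3]. Its derivation from Petty's inequality follows an idea of Lutwak [14]. We keep the remainder in that argument.

**Lemma 5.1.** *(a) $\big(\int H^{1/p}d\sigma\big)^q\le\gamma I(H)$.*

*(b) Suppose $H$ vanishes outside a hemisphere $S^+$. Let $\iota$ be the probability measure on $S^+$ proportional to $Z^{-d}d\sigma$. Define $\varphi$ and $\Delta$ by*
$$\frac{HZ\,d\sigma}{I(H)}=\varphi\,d\iota,\qquad \Delta=\int\psi(\varphi)\,d\iota .$$
*Then $H^{1/p}d\sigma$ is proportional to $\varphi^{1/p}d\iota$, we have $\int\varphi^{1/p}d\iota=1-\Delta/q$, and*
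$$\Big(\int H^{1/p}d\sigma\Big)^q\le\frac\gamma2\,I(H)\,e^{-\Delta}.$$

*Proof.* Petty's projection inequality [16] states that, among convex bodies $M$, balls maximize
$$\operatorname{vol}_d(M)^{d-1}\int_S\operatorname{vol}_{d-1}(M|u^\perp)^{-d}\,d\sigma(u),$$
where $M|u^\perp$ is the orthogonal projection of $M$.

Apply it to the zonoid $M=\int[0,u]H(u)\,d\sigma(u)$. This body has volume $I(H)/d!$, and its projections have volume $Z(u)/(d-1)!$; see [17, §5.3]. It is a ball when $H=1$. Therefore
$$I(H)^{d-1}\int_SZ^{-d}d\sigma\le\frac{|S^{d-1}|^{d+1}}{I(1)}=\gamma .$$

In (b), put $J=\int_{S^+}Z^{-d}=\frac12\int_SZ^{-d}$. Then $H=\varphi\,I(H)Z^{-q}/J$ on $S^+$, and $\int\varphi\,d\iota=1$. So
$$\Big(\int H^{1/p}d\sigma\Big)^q=I(H)^dJ\Big(\int\varphi^{1/p}d\iota\Big)^q=I(H)^dJ\,(1-\Delta/q)^q .$$
This proves (b). The same computation with $S$ in place of $S^+$ proves (a). ∎

By (a) and (5.1), if $\|g\|_p=1$ then
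$$\int_\Omega(Tg)^q\le2\gamma\,\Pi_G(\Omega).\tag{5.2}$$

*Proof of Theorem 1.5.* Lemma 4.1 and (5.2) give $\gamma\le A^q\le2\gamma$. If $x=y+u$ with $u\in S$, then for any point $o$,
$$2u\cdot(o-y)=1+|o-y|^2-|x-o|^2.\tag{5.3}$$
So if $f$ vanishes outside the open unit ball about $o$, then $f(y+\cdot)$ vanishes outside a hemisphere. Lemma 5.1(b) and (5.1) then give (1.1).

For $d=2$ we have $\gamma=\pi^2$. The function $f=e^{-2|x|^2/3}$ satisfies $\langle Tf,f\rangle=\frac32\pi^2e^{-1/3}$ and $\|f\|_p^2=\pi^{4/3}$, which gives the last claim. ∎

## 6. Two lemmas on convex bodies

Let $K=-K$ be a convex body in $\mathbb R^d$, and let $z$ be uniform in $K$. Write $[\phi]=(\mathbb E|\phi(z)|^2)^{1/2}$. We use the following known facts.

**(K1)** A nonzero quadratic form $Q$ satisfies $\Pr(|Q|\le\eta\,\mathbb E|Q|)\le C\sqrt\eta$ [4, Theorem 8]. A nonzero linear map $M$ satisfies
$$\Pr(|Mz|\le\eta[Mz])\le C\eta,\qquad \Pr(|Mz|\ge t[Mz])\le Ce^{-ct},\qquad \max_K|Mz|\le2d\,[Mz].$$
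These follow from [4], from Borell's lemma [2], and from [11, Theorem 4.1], respectively.

**(K2)** One or two linear forms that are orthonormal for $[\,\cdot\,]$ have a joint density which is at most $C$ everywhere, and at least $c$ within distance $c$ of the origin [13, Theorem 5.14].

We need two consequences.

**(K3)** Let $\ell\ne0$ and $\ell'$ be linear forms, let $0<t\le c[\ell]$, and put $K'=K\cap\{|\ell|\le t\}$. Then
$$\frac{|K'|}{|K|}\ge \frac{ct}{[\ell]},\qquad \mathbb E(\ell'^2\mid z\in K')\ge c\min_{s}\,[\ell'-s\ell]^2 .$$
To see this, orthonormalize $\ell,\ell'$ and integrate the bounds in (K2).

**(K4)** For $v\neq0$, call the law with density $|z\cdot v|/\mathbb E|z\cdot v|$ the *$v$-weighted law*. By (K1) this density is at most $Cd$. By (K1) and Cauchy–Schwarz, an event of probability $\eta$ has weighted probability at most $C\sqrt\eta$.

Dilate $K$ so that $[z]=1$. Let $\Sigma$ be the covariance matrix of $z$, and let $n$ be a unit eigenvector for its largest eigenvalue. Put
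$$z^\perp=z-(z\cdot n)n,\qquad a=[z^\perp].$$
Every line $\Lambda$ through the origin satisfies $[\operatorname{dist}(z,\Lambda)]\ge a$.

**Lemma 6.1.** *For every unit vector $e$ and every $k>0$:*

*(a) $a\le C\Pr(|z\cdot e|<0.4|z|)$;*

*(b) $\mathbb E\,\big|k^2|z|^2-(z\cdot e)^2\big|\ge ck^2a^2$.*

*Proof.* (a) Take $\ell=z\cdot e$ and $t=c'\min(a,[\ell])$, with $c'$ small. Applying (K3) to each coordinate gives
$$\mathbb E(|z|^2\mid K')\ge c\min_{\xi\in\mathbb R^d}[z-\ell(z)\xi]^2\ge ca^2 .$$
By (K1) for $K'$, we have $|z|\ge ca$ on half of $K'$, with $c$ independent of $c'$. On that half $|z\cdot e|<0.4|z|$, if $c'$ is small enough. Finally $|K'|/|K|\ge ct/[\ell]\ge ca$.

(b) Write the form as $Q=\sum\mu_i\ell_i^2$, with orthonormal $\ell_i$ and $\mu_1\le\dots\le\mu_d$. The $\mu_i$ are the eigenvalues of $k^2\Sigma$ minus a positive rank one matrix. By interlacing, $\mu_2,\dots,\mu_d$ are positive and their sum $s$ is at least $k^2a^2$.

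If $|\mu_1|\ge2s$, then $|\mathbb EQ|\ge s$. Otherwise, by (K3), the mean of $Q$ on the slab $|\ell_1|\le t$ is at least $cs-2st^2$. Take $t$ to be a small constant. ∎

**Lemma 6.2.** *Let $\rho$ be the radial function of $K$. Let $\omega\in S$, $s>0$ and $0<\eta<1/100$, and let $\ell$ be an affine function. With probability at most $Cds\sqrt\eta$, the direction $u=z/|z|$ satisfies both*
$$\rho(u)\le s\rho(\omega)\quad\text{and}\quad|\ell(u)|<\eta\max\big(|\ell(\omega)|\,|u+\omega|^2,\ |\ell(-\omega)|\,|u-\omega|^2\big).$$

*Proof.* On a line $z=\zeta+t\omega$, with $0\ne\zeta\perp\omega$, use the coordinate
$$k=\frac{|u+\omega|}{|u-\omega|}=\frac{t+|z|}{|\zeta|},\qquad dt=|z|\,\frac{dk}k .$$
Then $P(k)=(1+k^2)\ell(u)$ is a polynomial of the form $\ell(\omega)k^2+\beta k+\ell(-\omega)$. The second condition reads
$$|P(k)|<4\eta\max(|\ell(\omega)|k^2,|\ell(-\omega)|).$$

If $|P(k)|<4\eta|\ell(\omega)|k^2$, then $|1-k_i/k|<2\sqrt\eta$ for a complex root $k_i$ of $P$. Such $k$ form a set of $dk/k$ measure at most $C\sqrt\eta$. The other alternative is the same with $1/k$ in place of $k$.

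The first condition gives $|z|\le s\rho(\omega)$. So the event meets each line in length at most $Cs\rho(\omega)\sqrt\eta$. It remains to use $|K|\ge\frac2d\,\rho(\omega)\operatorname{vol}_{d-1}(K|\omega^\perp)$. This holds because the Steiner symmetral of $K$ contains the corresponding double cone. ∎

## 7. Localized near extremizers

**Definition 7.1.** Let $0<\delta\le1/20$. A *$\delta$-pair* consists of $f_0,g\ge0$ with $\|f_0\|_p=\|g\|_p=1$, such that $f_0$ is supported in a ball $B(o_0,0.9)$ and
$$\langle Tf_0,g\rangle\ge\gamma^{1/q}(1-2\delta/q).$$

Fix a $\delta$-pair. Put $\mu=f_0^p\,dx$, $H_y(u)=f_0(y+u)^p$ and $e_y=(o_0-y)/|o_0-y|$. By (5.3),
$$u\cdot e_y\ge0.4\quad\text{whenever }H_y(u)>0.\tag{7.1}$$

Lemma 5.1(b), applied on the hemisphere $u\cdot e_y>0$, gives $Z_y,\iota_y,\varphi_y$ and $\Delta=\Delta(y)$. Put
$$b(y)=\tfrac12I(H_y),\qquad \tilde b=be^{-\Delta}.$$
Then $(Tf_0)^q\le\gamma\tilde b$, and $\int b\le1$ by (5.1).

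Let $K_y$ be the unit ball of $Z_y$, dilated so that $[z]=1$. The symbols $\rho,n,a,\Sigma$ and $[\,\cdot\,]$ will refer to $K_y$. We choose $n$ measurably, with $n\cdot e_y\ge0$. Note that $\iota_y$ is the law of the direction of a uniform point of $K_y^+=K_y\cap\{z\cdot e_y>0\}$.

**Lemma 7.2.** *With $\tilde b\,\psi(G/\tilde b)$ read as $d\cdot G$ where $\tilde b=0$, we have*
$$\int\tilde b\,\psi(G/\tilde b)+\Big(1-\int\tilde b\Big)\le2\delta.\tag{7.2}$$
*Consequently*
$$\int b\ge1-2\delta,\qquad\int b\min(\Delta,1)\le4\delta,\qquad\int b\,a\le C\delta,\tag{7.3}$$
*and every measurable set $E$ satisfies*
$$G(E)\le2b(E)+C\delta,\qquad b(E)\le2G(E)+C\delta.\tag{7.4}$$

*Proof.* The left side of (7.2) equals $q-q\int G^{1/p}\tilde b^{1/q}$. It is at most $2\delta$ by Definition 7.1. In particular $\int(b-\tilde b)\le2\delta$, which gives the first two claims of (7.3).

By (7.1), $\psi(\varphi_y)=1$ where $u\cdot e_y<0.4$. So Lemma 6.1(a) gives $a\le C\min(\Delta,1)$, and the third claim follows.

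Finally, (7.4) follows from (7.2), (3.1) and the inequality $s\le2t+2(\sqrt s-\sqrt t)^2$. ∎

### 7.1. Resampling one point

Let $x_1,\dots,x_d$ be independent with law $\mu$. They have two centers with probability $\int b\ge1-2\delta$. Label the centers $y,y^*$ by a fair coin. An event that mentions a center is understood to include its existence.

Put $u_i=x_i-y$. By (5.1), the law $\mathbb P$ of $(y,u_1,\dots,u_d)$ has density
$$\tfrac12|\det(u_i)|\prod_i H_y(u_i).$$
In particular $y$ has density $b$. Let $t_i\in[0,1]$ be further independent variables, with $t_i^q$ uniform, and set
$$z_i=t_i\,\rho(u_i)\,u_i\in K_y^+ .$$
Let $v_j$ be a unit vector orthogonal to all $u_i$ with $i\ne j$.

On the hemisphere we have $H_y=\kappa_y\varphi_y\rho^q$ for a constant $\kappa_y$. Define $\mathbb P_j$ by replacing the factor $H_y(u_j)$ with $\kappa_y\rho(u_j)^q$ there, so that $d\mathbb P=\varphi_y(u_j)\,d\mathbb P_j$. Under $\mathbb P_j$:

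- $(y,u_j)$ has law $b(y)\,dy\,d\iota_y$. Hence, given $y$, the point $z_j$ has density at most $2$ relative to the uniform law on $K_y^+$.
- Given $y$ and all the other $z_i$, the point $z_j$ has the $v_j$-weighted law on $K_y^+$.

By (3.1) and (7.3), $\int(1-\sqrt{\varphi_y(u_j)})^2\,d\mathbb P_j\le\int b\min(\Delta,2)\le8\delta$. Thus, for every event $\mathcal A$,
$$\mathbb P(\mathcal A)\le2\mathbb P_j(\mathcal A)+C\delta,\qquad \mathbb P_j(\mathcal A)\le2\mathbb P(\mathcal A)+C\delta,\qquad \mathbb P\big(\varphi_y(u_j)\notin[\tfrac14,4]\big)\le C\delta.\tag{7.5}$$

### 7.2. The two centers

Put $h=\frac12|y-y^*|$ and $U=|u_1\cdot v_1|$. Let $P_j$ be the orthogonal projection onto $\{u_i:i\ne1,j\}^\perp$.

**Lemma 7.3.** *Almost surely under $\mathbb P$,*
$$|u_j-n|\le5\,\frac{|z_j^\perp|}{|z_j|},\tag{7.6}$$
$$\frac Uh\le U+\frac{13}{|z_1|}\sum_{j=1}^d\frac{|z_j^\perp|^2}{|z_j|}\,\frac{|P_jz_1|}{|P_jz_j|}.\tag{7.7}$$
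*Moreover, if $|x_i-y'|=1$ for all $i\ge2$, then*
$$|\Phi(x_1,y')|\le U\Big(|y-y'|+\frac{|y-y'|^2}{2h}\Big).\tag{7.8}$$

*Proof.* We have $|u_j-n|\,|u_j+n|=2|u_j^\perp|$, and $|u_j+n|\ge0.4$ by (7.1). This gives (7.6).

Define $N$ by $N\cdot u_i=1$ for all $i$. Then $y^*=y+2N/|N|^2$, so $|N|=1/h$. Expanding in the basis dual to $(u_j)$ gives
$$N=n+\sum_j\frac{|u_j-n|^2}2\,\frac{v_j}{u_j\cdot v_j}.$$
For $j\ne1$, compute the area spanned by $P_ju_1$ and $P_ju_j$ in two ways. This gives $U/|u_j\cdot v_j|=|P_ju_1|/|P_ju_j|$, and (7.7) follows.

For (7.8), put $\xi=y'-y$. Then
$$\Phi(y+u,y')=\tfrac12|\xi|^2-u\cdot\xi\qquad(u\in S).\tag{7.9}$$
This vanishes at $u_2,\dots,u_d$. Hence $\xi=\frac12|\xi|^2N+tv_1$, with $|t|\le|\xi|+|\xi|^2/(2h)$, and $|\Phi(x_1,y')|=|t|U$. ∎

**Corollary 7.4.** *For every $L\ge1$, some ball of radius $10L^3\delta$ has $\mu$-measure at least $1-C/L-C\delta$.*

*Proof.* By (7.3), (7.5) and (K1), outside an event of probability $C/L+C\delta$ we have $a\le L\delta$, $|z_i|\ge1/L$ and $|z_i^\perp|\le La$ for $i=1,2$. Then $|x_1-x_2|\le10L^3\delta$ by (7.6). The points $x_1,x_2$ are independent, so Fubini's theorem applies. ∎

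## 8. Thin shells

**Proposition 8.1.** *There is an absolute constant $C_0$ with the following property. For every $\delta$-pair, every $L$ with $d\le L\le\delta^{-1/C_0}$, and every $y''\in\mathbb R^d$,*
$$(\mu\otimes G)\big\{(x,y):|\Phi(x,y)|>L^{C_0}\delta\,|y-y''|^2\big\}\le1/L .$$

*Proof.* Assume $d\le L\le\delta^{-1/13}$. Call an event *negligible* if its probability is at most $C/L$. Write $X\lessapprox Y$ for $X\le L^CY$.

Let $x_0,x$ be two more independent points with law $\mu$, and let $y'$ be a random center of $(x_0,x_2,\dots,x_d)$. We adjoin $y'$ to $\mathbb P_1$ by the same rule, and (7.5) remains valid. Put
$$\lambda=|y-y'|,\qquad w=[z\cdot v_1],\qquad\beta=a/|z_1|,\qquad\tau=L^{10}\delta\le L^{-3}.$$
Consider the events
$$\mathcal T=\{a\le L\delta,\ |z_2\cdot n|\ge1/L\},$$
$$\mathcal R=\{|z_j|\ge L^{-8}\text{ and }|P_jz_j|\ge L^{-8}[P_jz]\text{ for all }j\ge2\}.$$
The complement of $\mathcal T$ is negligible. If $\mathcal A$ is determined by $(y,z_1)$, then (7.5), (K1) and (K4), applied for each $j\ge2$, give
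$$\mathbb P(\mathcal A\setminus\mathcal R)\le Cd\,\big(L^{-4}\,\mathbb P(\mathcal A)+\delta\big).\tag{8.1}$$
We have $U\le|u_1-u_2|$. So (7.6), (7.7) and the last bound in (K1) give
$$U/h\lessapprox\beta+\beta^2\quad\text{on }\mathcal R.\tag{8.2}$$

*Step 1: $w\lessapprox\delta\lambda$ outside a negligible event.*

This assertion does not involve $z_1$, so we may test it on an unusually short $z_1$. Let
$$\mathcal D=\{|z_1|\le2\tau,\ \ |z_1^\perp|\ge ca,\ \ |z_1\cdot v_1|\ge cL^{-2}w\},$$
with $c$ small. We first show that, on $\mathcal T$,
$$\mathbb P_1(\mathcal D\mid y,y',z_2,\dots,z_d)\ge c\,\tau L^{-2}.\tag{8.3}$$

Since $z_2\cdot v_1=0$, every $s\in\mathbb R$ satisfies
$$|s|/L\le|z_2\cdot(v_1-sn)|\le2d\,[z\cdot(v_1-sn)].$$
Hence $w\le3L^2\min_s[z\cdot(v_1-sn)]$. Apply (K3) and then (K1) to the slab $K'=K_y\cap\{|z\cdot n|\le\tau\}$. It has relative volume at least $c\tau$, and the last two conditions defining $\mathcal D$ hold on half of it. The first holds on all of it, because $|z^\perp|\le2da\le\tau$. The weight is at least $cL^{-2}$ on $\mathcal D$, so (8.3) follows.

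Next we discard three events, each of probability at most $C\tau L^{-3}$. The first is $\{|z_1|\le2\tau\}\setminus\mathcal R$. Here we use (8.1) and $\mathbb P(|z_1|\le2\tau)\le C\tau$. The second is that $\varphi_y(u_i)\notin[\frac14,4]$ for $i=1$ or $2$. The third is
$$\mathcal E=\Big\{f_0(x_1)^{1/d}\le L^3\tau f_0(x_2)^{1/d},\quad|\Phi(x_1,y')|<L^{-16}\,|y^*-y'|^2\,|x_1-x_2|^2\Big\}.$$

To estimate $\mathbb P(\mathcal E)$ we may replace $y^*$ by $y$, since the labels came from a fair coin. Recall that $f_0(x_i)^{1/d}=(\kappa_y\varphi_y(u_i))^{1/q}\rho(u_i)$. Apart from probability $C\delta$, the first condition therefore implies $\rho(u_1)\le2L^3\tau\rho(u_2)$. The affine function (7.9) vanishes at $u_2$ and equals $|y-y'|^2$ at $-u_2$. Lemma 6.2 with $\omega=u_2$, together with (K4) and (7.5), gives
$$\mathbb P(\mathcal E)\le Cd^2\cdot L^3\tau\cdot L^{-8}+C\delta\le C\tau L^{-3}.$$

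Now consider an outcome in $\mathcal T\cap\mathcal D$ that has not been discarded. We have $\rho(u_1)|u_1^\perp|\le2da$ and $|z_1||u_1^\perp|\ge ca$, so $\rho(u_1)\le Cd\tau$. Also $\rho(u_2)\ge1/L$. Thus the first condition in $\mathcal E$ holds, and the second must fail.

Moreover $\frac12aL^3\le\beta\le C$, and hence
$$|x_1-x_2|\ge|u_1^\perp|-|u_2^\perp|\ge c\beta-2dLa\ge c\beta/2 .$$
So (8.2) gives $U\lessapprox h|x_1-x_2|$. If $h\le\lambda$, then $U\lessapprox\lambda$. If $h>\lambda$, then $|y^*-y'|\ge h$, and (7.8) gives
$$U^2\lessapprox|y^*-y'|^2|x_1-x_2|^2\le L^{16}|\Phi(x_1,y')|\le2L^{16}U\lambda .$$
Again $U\lessapprox\lambda$. In both cases
$$w\le CL^2|z_1|\,U\le L^{C'}\delta\lambda$$
for an absolute constant $C'$.

Let $\mathcal B=\mathcal T\cap\{w>L^{C'}\delta\lambda\}$. We have shown that $\mathbb P(\mathcal B\cap\mathcal D)\le C\tau L^{-3}$. On the other hand, (8.3) and (7.5) give
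$$\mathbb P(\mathcal B\cap\mathcal D)\ge c\tau L^{-2}\,\mathbb P(\mathcal B)-C\delta .$$
So $\mathcal B$ is negligible.

*Step 2: $|\Phi(x_1,y')|\lessapprox\delta\lambda^2$ outside a negligible event.*

We may assume that $\mathcal T$, $\mathcal R$ and the conclusion of Step 1 hold, and that $|z_1|\ge1/L$. Then $U\le2dLw\lessapprox\delta\lambda$, and $U/h\lessapprox\delta$ by (8.2). Apply (7.8).

*Step 3: $|\Phi(x,y')|\lessapprox\delta\lambda^2$ outside a negligible event.*

Fix $\bar y\in\mathbb R^d$. We have $\rho\le2d$ and $|u_1+u_2|\ge0.8$, and $\rho(u_2)\ge1/L$ outside a negligible event. Apply Lemma 6.2 with $\omega=u_2$, $s=2dL$ and $\eta=L^{-10}$, and use (K4) and (7.5). This shows that
$$\{|\Phi(x_1,\bar y)|<L^{-11}|\Phi(x_2,\bar y)|\}$$
is negligible, uniformly in $\bar y$. The pair $(x_1,x)$ has the same law as $(x_1,x_2)$ and is independent of $y'$. So $|\Phi(x,y')|\le L^{11}|\Phi(x_1,y')|$ outside a negligible event.

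*Step 4: conclusion.*

Given $x_2,\dots,x_d$, the points $y,y'$ are independent with the same sub-probability law $\nu$. Concentric balls are nested, so the points $y'$ with
$$\nu\big(B(y'',|y'-y''|)\big)\le L^{-1/2}$$
form a set of $\nu$-measure at most $L^{-1/2}$. For any other $y'$, the point $y$ lies in that ball with conditional probability at least $L^{-1/2}$. In that case $\lambda\le2|y'-y''|$.

By Step 3, therefore, $|\Phi(x,y')|\lessapprox\delta|y'-y''|^2$ outside an event of probability $CL^{-1/2}$. The law of $(x,y')$ is $\mu\otimes b$, and (7.4) lets us pass to $\mu\otimes G$. Replacing $L$ by $L^3$ finishes the proof. ∎

## 9. Mass at a distance

We first improve Lemma 5.1(a) for functions carried by a thin band that stays away from the center of the sphere.

**Lemma 9.1.** *Let $|x-o|\ge0.9$ and $\theta>0$, and let $r\ge0$ be $1$-Lipschitz on $\mathbb R^d$. Suppose that*
$$|\Phi(o,x+u)|\le\theta\,r(x+u)^2\quad\text{whenever }H(u)>0 .$$
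*Let $\zeta$ be the barycenter of $H\,d\sigma$, and put $B=B(x+\zeta,\frac14r(x+\zeta))$. Then*
$$\Big(\int_{x+u\notin B}H^{1/p}d\sigma\Big)^q\le Cd\,\theta\,\gamma\,I(H).$$

*Proof.* The bijection $u\mapsto\tilde u=(u-\zeta)/|u-\zeta|$ of $S$ has Jacobian $(1-\zeta\cdot u)/|u-\zeta|^d$. Apply Lemma 5.1(a) to $\tilde H(\tilde u)=H(u)|u-\zeta|^q/(1-\zeta\cdot u)$. We get
$$\Big(\int H^{1/p}(1-\zeta\cdot u)^{1/q}d\sigma\Big)^q\le\gamma\int|\det(u_i-\zeta)|\prod_{i=1}^d H(u_i)\,d\sigma(u_i).\tag{9.1}$$
The determinant is affine in $\zeta$. So the right side can only increase if we replace $\zeta$ by $u_0$ and average over $u_0$ with weight $H$.

Let $\ell(u)=\Phi(o,x+u)=\frac12|x-o|^2+u\cdot(x-o)$. Expanding the determinant with rows $(u_i,\ell(u_i))$, $0\le i\le d$, gives
$$\tfrac12|x-o|^2\,|\det(u_i-u_0)_{i\ge1}|\le\sum_{i=0}^d|\ell(u_i)|\,|\det(u_k)_{k\ne i}| .$$
Put $D=r(x+\zeta)^2+1-|\zeta|^2$. The average of $|u-\zeta|^2$ is $1-|\zeta|^2$, so the average of $|\ell|$ is at most $2\theta D$. The right side of (9.1) is therefore at most $Cd\theta D\gamma I(H)$.

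Finally, if $x+u\notin B$, then
$$1-\zeta\cdot u=\tfrac12\big(|u-\zeta|^2+1-|\zeta|^2\big)\ge D/32 .\qquad∎$$

Put $C_1=12C_0+3$.

**Proposition 9.2.** *Let $(f_0,g)$ be a $\delta$-pair with $\delta\le4d^{-C_1}$. There is a point $o$ such that $G(B(o,1.001))\ge1-1/d$, and such that*
$$\int_\Omega(Tg)^q\le\frac{\gamma\delta}4$$
*whenever $\Omega$ is disjoint from $B(o,0.9)$ and $\Pi_G(\Omega)\le d^{-C_1}$.*

*Proof.* For $j\ge0$ let $L_j=d^{3(j+1)}$ and $\theta_j=L_j^{4C_0}\delta$. Then $\theta_0\le4d^{-3}$. Let $J$ be the last index with $\theta_J\le1$. Let $r_j(y)$ be the least radius with $G(B(y,r_j(y)))=1/L_j$. This function is $1$-Lipschitz.

For $j\le J$, apply Proposition 8.1 with $L=L_j^4$ and integrate in $y''$ against $G$. This gives
$$(\mu\otimes G)\{|\Phi(x,y)|>\theta_jr_j(y)^2\}\le L_j^{-3}.$$
Since $\sum L_j^{-2}<1$, there is a point $o$ such that each set
$$E_j=\{y:|\Phi(o,y)|>\theta_jr_j(y)^2\},\qquad 0\le j\le J,$$
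has $G(E_j)\le1/L_j$.

By (7.4), $G(B(o_0,2))\ge1-C\delta$, and so $r_0\le4$ on that ball. There, outside $E_0$, we have $|\Phi(o,y)|\le16\theta_0$. This proves the first claim.

Fix $x\in\Omega$. We define functions $H_j$ on $S$, starting from $H_0=G(x+\cdot)$. Given $H_j$ with $j\le J$, apply Lemma 9.1 to its restriction to $\{x+u\notin E_j\}$, using $r_j$ and $\theta_j$. Call the resulting ball $B_j$, and take it empty if the restriction vanishes. Let $H_{j+1}$ be the restriction of $H_j$ to $\{x+u\in E_j\cup B_j\}$. Put $H_{J+2}=0$ and
$$V_j(x)=\int\big(H_j^{1/p}-H_{j+1}^{1/p}\big)\,d\sigma .$$
Then
$$Tg=\sum_{j=0}^{J+1}V_j,\qquad V_j^q\le Cd\,\theta_j\gamma\,I(H_j).$$
For $j=J+1$ the last bound follows from Lemma 5.1(a), since $\theta_{J+1}>1$.

By (5.1), $\int_\Omega I(H_0)\,dx\le2d^{-C_1}$. A tuple $(y_1,\dots,y_d)$ contributing to $I(H_{j+1})$ lies in $E_j\cup B_j$. If $y_i\in B_j$, then $B_j\subset B(y_i,r_j(y_i))$ by the Lipschitz property. So either the tuple lies in $E_j$, or it lies in $E_j\cup B(y_i,r_j(y_i))$ for some $i$. Hence (5.1) gives
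$$\int_\Omega I(H_{j+1})\,dx\le2q\,(2/L_j)^{d-1}.$$

Using $L_{j+1}\le L_j^2$, we conclude for large $d$ that
$$\frac{\|Tg\|_{L^q(\Omega)}}{(\gamma\delta)^{1/q}}\le(Cd^{-2})^{1/q}+\sum_{j\ge0}\Big(Cd^2L_j^{8C_0}(2/L_j)^{d-1}\Big)^{1/q}\le10^{-1/q}+C\sum_{j\ge0}L_j^{-2/3}.$$
The last sum is $O(d^{-2})$. So the $q$-th power of the right side is at most $1/4$. ∎

## 10. Simultaneous concentration

**Proposition 10.1.** *Fix $C_2\ge1$. If $d$ is large in terms of $C_2$, there is no $\delta$-pair with $d^{-C_2}\le\delta\le C_2\frac{\log d}d$ for which some point $y_0$ satisfies*
$$G(B(y_0,d^{-0.96}))\ge1-d^{-1/200},\qquad G(\mathbb R^d\setminus B(y_0,0.9))\ge\delta .$$

*Proof.* Suppose such a pair exists. In this proof constants may depend on $C_2$, and $o(1)$ refers to $d\to\infty$. Put $L=d^{1/100}$ and $\epsilon=d^{-0.96}$. Let $y'$ be as in Section 8, and let $r(x)$ be the least radius with $\mu(B(x,r(x)))=\frac12$.

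We will show that the centers near $y_0$ force a fixed portion of $\mu$ to lie very close to one sphere, and that the distant centers forbid this.

*Step 1: the event $\mathcal G=\{\varphi_y(u_j)\le L\text{ for all }j\}$ has probability at least a constant $c_1>0$.*

If $\Delta(y)\le16\delta$, then (3.1) gives
$$\int_{\varphi_y>L}\varphi_y^{1/p}\,d\iota_y\le\frac{4\Delta}{\log L}\le\frac Cd .$$
So $\int_{\varphi_y\le L}H_y^{1/p}\ge(1-C/d)\,Tf_0(y)$. Apply Lemma 5.1(b) to the restriction of $H_y$ to $\{\varphi_y\le L\}$. This gives
$$\mathbb P(\mathcal G)\ge\gamma^{-1}(1-C/d)^q\int_{\Delta\le16\delta}(Tf_0)^q\ge(1-C/d)^q\big(1-2\delta-\tfrac14\big).$$
Here we used $(Tf_0)^q\le\gamma b$ and (7.3).

*Step 2: $U/h\le Cd^{1.61}a^2$ on $\mathcal G$, outside an event of probability $o(1)$.*

By (7.4) we may assume $y,y^*,y'\in B(y_0,\epsilon)$, so that $h\le\epsilon$. By (7.3), (7.5), (K1) and (K4), we may also assume:

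- $a\le\frac12$;
- $|z_1|\ge1/L$, $|z_1^\perp|\le La$, and $|P_jz_1|\le L[P_jz]$ for all $j$;
- $|z_i\cdot n|\ge1/L$ and $|\Sigma^{-1/2}z_i|\le L\sqrt d$ for $i=2,3$.

In the second item the union bound over $j$ is taken under $\mathbb P_1$, so the error $C\delta$ is paid only once.

On $\mathcal G$ we have $\mathbb P\le L\,\mathbb P_j$. At a further cost of $CdLe^{-cL}$, we may therefore assume that for all $j\ge2$,
$$|z_j^\perp|\le La,\qquad |z_j\cdot v_j|\le L\,\mathbb E|z\cdot v_j| .$$
Call the resulting event $\mathcal G'\subset\mathcal G$, and put
$$W_j=\frac{[P_jz]}{|z_j|\,|P_jz_j|}\qquad(j\ge2).$$

Fix $j\ge2$ and choose $i\in\{2,3\}\setminus\{j\}$. Since $P_j$ has rank two, its range contains a unit vector $\xi$ with $[z\cdot\xi]\ge[P_jz]/\sqrt2$. Let
$$\ell_1=\frac{z\cdot\xi}{[z\cdot\xi]},\qquad \ell_2=\frac{z\cdot n}{[z\cdot n]} .$$
Then $W_j\le C/|\ell_1(z_j)\ell_2(z_j)|$. As $\ell_1(z_i)=0$, we have
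$$\min_s\,[\ell_2-s\ell_1]\ge\frac{|\ell_2(z_i)|}{|\Sigma^{-1/2}z_i|}\ge\frac1{L^2\sqrt d}.$$

By (K2), under the uniform law each of $\ell_1,\ell_2$ has bounded density, and their joint density is at most $CL^2\sqrt d$. So the uniform mean of $|\ell_1\ell_2|^{-0.99}$ is at most $CL^2\sqrt d$. The factor $\varphi_y$ and the weight each cost $L$ on $\mathcal G'$. Therefore
$$\int_{\mathcal G'}\sum_{j\ge2}W_j^{0.99}\,d\mathbb P\le CL^4d^{3/2}=Cd^{1.54}.$$
Outside probability $o(1)$, it follows that $\sum W_j\le d^{1.55/0.99}\le d^{1.57}$. Since $h\le\frac12$, (7.7) now gives
$$U/h\le26L^4a^2\Big(1+\sum_{j\ge2} W_j\Big)\le Cd^{1.61}a^2 .$$

*Step 3: there is $y_1\in B(y_0,\epsilon)$ such that*
$$E=\{x:|\Phi(x,y_1)|\le d^{-1/4}r(x)^2\}\quad\textit{has}\quad\mu(E)\ge c_1/2 .$$

By Hoeffding's inequality, outside probability $Ce^{-cd}$,
$$\text{between 40\% and 60\% of }x_2,\dots,x_d\text{ lie in }B(x_1,r(x_1)).\tag{10.1}$$
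For each $j\ge2$, (7.5), (K1) and (K4) show that with probability $1-o(1)$,
$$|x_j-x_1|\ge\frac{\operatorname{dist}(z_j,\mathbb Ru_1)}{|z_j|}\ge\frac a{L^2}.$$
By Markov's inequality this holds for 90% of the indices $j$, with probability $1-o(1)$. Then (10.1) gives $a\le L^2r(x_1)$.

Combining this with (7.8) and Steps 1 and 2, we find that with probability at least $c_1/2$, we have $y'\in B(y_0,\epsilon)$ and
$$|\Phi(x_1,y')|\le4\epsilon^2\,U/h\le Cd^{-0.31}a^2\le d^{-1/4}r(x_1)^2 .$$
The claim follows because $x_1$ and $y'$ are independent.

*Step 4: the distant centers.*

Let $\mathcal Y=\{y:|y-y_0|>0.9,\ \Delta(y)\le20\}$. By (7.2) and (3.1), the set $\{G>e^{16}\tilde b\}$ has $G$-measure at most $\delta/2$. Hence $\tilde b(\mathbb R^d\setminus B(y_0,0.9))\ge e^{-16}\delta/2$. Also $\tilde b(\{\Delta>20\})\le4e^{-20}\delta$ by (7.3). So
$$\mathbb P(y\in\mathcal Y)\ge\tilde b(\mathcal Y)\ge c\delta\ge cd^{-C_2}.$$
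Events of probability $Ce^{-cd}$ therefore have probability $o(1)$ given $y\in\mathcal Y$.

This applies to the failure of (10.1). By Hoeffding's inequality it also applies to the event that fewer than $c_1d/4$ of the $x_j$ lie in $E$. By exchangeability,
$$\mathbb P(x_1\in E\mid y\in\mathcal Y)\ge c_1/4-o(1).\tag{10.2}$$

Fix $y\in\mathcal Y$. By (3.1) with $M=L^{1/4}$, the set $\{\varphi_y>L^{1/4}\}$ has conditional probability at most $C/\log L$. So a subset of $K_y$ of relative volume $CL^{-1/2}$ contains $z_j$ with conditional probability $o(1)$, uniformly in $y\in\mathcal Y$.

In particular, for each $j$, we have $1/L\le|z_j|\le L$ and $|z_j^\perp|\le La$ with conditional probability $1-o(1)$. Now use (7.6), Markov's inequality and (10.1). Given $y\in\mathcal Y$, they show that $r(x_1)\le10L^2a$ with probability $1-o(1)$.

Write $y_1-y=2ke$ with $|e|=1$, so that $k\ge0.4$. Put $Q(z)=k^2|z|^2-(z\cdot e)^2$. By Lemma 6.1(b) and (K1), we have $|Q(z_1)|\ge a^2/L$ with conditional probability $1-o(1)$. On all these events (7.9) gives
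$$|\Phi(x_1,y_1)|=2k\,|k-u_1\cdot e|\ge\frac{2k}{k+1}\,\frac{|Q(z_1)|}{|z_1|^2}\ge\frac{r(x_1)^2}{200L^7}>d^{-1/4}r(x_1)^2 .$$
So $\mathbb P(x_1\in E\mid y\in\mathcal Y)=o(1)$, contradicting (10.2). ∎

## 11. Spatial localization and nonexistence of extremizers

For $\|f\|_p=1$ define
$$m(f)=\min_oF\big(\mathbb R^d\setminus B(o,0.9)\big).$$
Put $k=10^8$. Call $o$ *admissible* for $g$ if $G(B(o,1.001))\ge1-2k\frac{\log d}d$.

**Lemma 11.1.** *Let $\|g\|_p=1$ and $\|Tg\|_q^q\ge\gamma/2$. Then an admissible point exists. Moreover, there is an absolute constant $C_2\ge C_1+2$ such that, if $m(g)\ge C_2\frac{\log d}d$, every admissible $o$ satisfies*
$$\Pi_G\big(\mathbb R^d\setminus B(o,0.9)\big)\le d^{-C_1}.$$

*Proof.* Let $r\le1$, and suppose $G(E\cup B(y,r+10^{-4}))\le1-\eta$ for all $y$. Sample $d$ independent points from $G$. We claim that
$$\Pr(\text{the points outside }E\text{ lie in a ball of radius }r)\le2d^k(1-\eta)^{d-k}.\tag{11.1}$$

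We use Maurey's sampling argument. The center of the smallest ball containing those points is a convex combination of them. An average of $k$ points drawn with these weights has mean square distance at most $1/k$ from the center. So some such average is within $10^{-4}$ of it. Take a union bound over the $d^k$ choices of indices, and add the case in which all points lie in $E$. This gives (11.1).

By (5.2), $\Pi_G(\mathbb R^d)\ge1/4$. So (11.1), with $r=1$ and $E=\emptyset$, produces an admissible point.

Now let $o$ be admissible and let $E=\mathbb R^d\setminus B(o,1.001)$. If $|x-o|\ge0.9$, $|y-x|=1$ and $y\notin E$, then
$$\Big|y-\frac{x+o}2\Big|^2=\frac{1+|y-o|^2}2-\frac{|x-o|^2}4\le0.895^2 .$$
Apply (11.1) with $r=0.895$ and $\eta=(C_2-2k)\frac{\log d}d$, taking $C_2$ large. ∎

**Proposition 11.2.** *Let $d$ be large. If $f_n,g_n\ge0$ have unit $L^p$ norm and $\langle Tf_n,g_n\rangle\to A$, then $\min(m(f_n),m(g_n))\to0$.*

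*Proof.* The operator $T$ is symmetric. Uniform convexity of $L^q$ therefore gives the approximate Euler–Lagrange equations
$$\|Tg_n-Af_n^{1/d}\|_q\to0,\qquad\|Tf_n-Ag_n^{1/d}\|_q\to0.\tag{11.2}$$

Suppose the conclusion fails. After interchanging the two functions if necessary, we can choose a member $(f,g)$ of the sequence with
$$0<\delta:=m(f)\le\delta^*:=m(g),$$
for which both norms in (11.2) are at most $A\delta/d^2$. For every measurable $\Omega$ we then have
$$\int_\Omega f\,Tg\ge A\big(F(\Omega)-\delta/d^2\big),\tag{11.3}$$
and the same holds with $f,g$ interchanged. Since $A^q\ge\gamma$, this has two consequences.

First, let $f_0$ be the normalized restriction of $f$ to a ball attaining $m(f)$. If $\delta\le1/20$, then
$$\langle Tf_0,g\rangle\ge A\big((1-\delta)^{1/q}-2\delta/d^2\big),$$
so $(f_0,g)$ is a $\delta$-pair. Likewise $(g_0,f)$ is a $\delta^*$-pair if $\delta^*\le1/20$.

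Second, for any point $o$ we can choose $\Omega_o$ disjoint from $B(o,0.9)$ with $F(\Omega_o)=\delta$. By (11.3) and Hölder's inequality,
$$\int_{\Omega_o}(Tg)^q\ge\frac{\gamma\delta}2.\tag{11.4}$$

*Case 1: $\delta^*\ge C_2\frac{\log d}d$.* Take an admissible point. Lemma 11.1, (5.2) and (11.4) give $\delta\le4d^{-C_1}$. Now let $o$ be the point from Proposition 9.2. It is also admissible, so $\Pi_G(\Omega_o)\le d^{-C_1}$. Proposition 9.2 then contradicts (11.4).

*Case 2: $\delta^*\le d^{-C_1-2}$.* Again let $o$ be the point from Proposition 9.2. Let $b^*$ be the density of centers for the pair $(g_0,f)$. By (7.4) for that pair,
$$\Pi_G(\Omega_o)\le d\delta^*+2b^*(\Omega_o)\le d\delta^*+4\delta+C\delta^*\le d^{-C_1}.$$
Proposition 9.2 contradicts (11.4) once more.

*Case 3: $d^{-C_1-2}<\delta^*<C_2\frac{\log d}d$.* Apply Corollary 7.4 to $(g_0,f)$ with $L=d^{1/100}$. It gives a point $y_0$ with $G(B(y_0,d^{-0.96}))\ge1-d^{-1/200}$. By the definition of $m(g)$, we also have $G(\mathbb R^d\setminus B(y_0,0.9))\ge\delta^*$. Since $\delta\le\delta^*$, the pair $(f_0,g)$ is a $\delta^*$-pair. This contradicts Proposition 10.1. ∎

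### 11.1. Proof of Theorem 1.4

Let $f_n\ge0$ be an extremizing sequence, and put $g_n=(Tf_n/\|Tf_n\|_q)^d$. By Proposition 11.2, along a subsequence either $m(f_n)\to0$ or $m(g_n)\to0$. The two cases are symmetric, so assume the first.

The normalized restrictions $f_{n,0}$ to the best balls of radius $0.9$ satisfy $\|f_n-f_{n,0}\|_p\to0$. Theorem 1.5 gives
$$A=\lim\,\langle Tf_{n,0},g_n\rangle\le\gamma^{1/q}.$$
Together with Lemma 4.1, this proves (1).

Furthermore, $(f_{n,0},g_n)$ is a $\delta_n$-pair for some $\delta_n\to0$. Corollary 7.4 with $L=\delta_n^{-1/4}$ proves (3).

Finally, suppose an extremizer exists. We may take $f\ge0$ with $\|f\|_p=1$. Put $g=(Tf/A)^d$. Applied to the constant sequence, (11.2) gives $Tg=Af^{1/d}$ and $Tf=Ag^{1/d}$. Therefore
$$\operatorname{supp}f=\operatorname{supp}f+S+S=\operatorname{supp}f+B(0,2),$$
and similarly for $g$. Both supports are thus all of $\mathbb R^d$. But Proposition 11.2 gives $m(f)=0$ or $m(g)=0$. This contradiction proves (2). ∎
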